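\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}^2}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Y}{\mathcal{Y}}

\title{Exponential Decay of the Inhomogeneous Navier--Stokes System in $\R$
without Hardy Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fan, L\"u and Wang recently studied planar inhomogeneous incompressible flows
with zero total momentum and a density of finite second moment. By means of
weighted Hardy space estimates, they identified the far-field velocity and
proved global existence and exponential decay when the viscosity is close to a
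constant. We give a short proof of their theorems. One identity for the
Newtonian kernel takes the place of the Hardy space theory. It yields both the
weighted Stokes estimate and a Poincar\'e inequality for the measure
$\rho\,dx$. The latter provides a Lyapunov function, which bounds the second
moment and gives exponential decay directly from the basic energy law.
\end{abstract}

\section{Introduction}

This paper concerns the Navier--Stokes equations for an incompressible fluid of
variable density in the plane,
\begin{equation}\label{NS}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)-\dv(2\mu(\rho)Du)+\nabla P=0,\\
\dv u=0.
\end{cases}
\end{equation}
We write $\rho$ for the density, $u$ for the velocity, $P$ for the pressure and
$Du$ for the symmetric part of $\nabla u=(\partial_ju^i)_{ij}$. The viscosity
$\mu$ is a positive $C^1$ function on $[0,\infty)$. The initial conditions
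\begin{equation}\label{IC}
\rho|_{t=0}=\rho_0,\qquad \rho u|_{t=0}=\rho_0u_0
\end{equation}
are attained in the sense of distributions.

Global weak solutions with vacuum go back to Simon \cite{Si} and Lions
\cite{Li}. Desjardins \cite{De} improved their regularity on the torus when
$\mu(\rho)$ is nearly constant. For constant viscosity, L\"u--Shi--Zhong
\cite{LSZ} constructed global strong solutions in $\R$. Densities that are
merely bounded were treated by Danchin--Mucha \cite{DM} on bounded domains and
the torus, and by Hao--Shao--Wei--Zhang \cite{HSWZ} and
Gancedo--Garc\'ia-Ju\'arez--Luna-Velasco \cite{GGL} in $\R$.

On the torus, exponential decay comes from the Poincar\'e inequality; see for
instance \cite{GGL}. In the plane it was obtained by \v Skondri\'c--Violini
\cite{SV} for Lipschitz patches, and by Fan--L\"u--Wang \cite{FLW} for all
bounded densities of finite second moment. The proof in \cite{FLW}, which Wang
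\cite{Wa} has adapted to magnetohydrodynamics, rests on weighted bounds for the
grand maximal function of $\rho\dot u$ and on an endpoint
Hardy--Littlewood--Sobolev inequality in weighted Hardy spaces. Our purpose is
to prove the three theorems of \cite{FLW} without these tools.

We use the notation $\dot f=f_t+u\cdot\nabla f$ and
$\|\cdot\|_p=\|\cdot\|_{L^p(\R)}$, and we set
\[
L^p(\rho)=L^p(\R,\rho\,dx),\qquad L^2_\beta=L^2(\R,|x|^\beta dx),\qquad
D^1=\{w\in L^1_{\rm loc}:\nabla w\in L^2\}.
\]
The space $D^1_{0,0}$ is the closure of the solenoidal test fields for the
seminorm $\|\nabla w\|_2$; it consists of all solenoidal fields in $D^1$.
Integrals without a domain are over $\R$, and $M(t)=\int\rho|x|^2$. The data
always satisfy
\begin{equation}\label{data}
0\le\rho_0\le\bar\rho,\quad m=\int\rho_0>0,\quad \rho_0(1+|x|^2)\in L^1,\quad
\sqrt{\rho_0}\,u_0\in L^2,\quad u_0\in D^1_{0,0},
\end{equation}
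together with
\begin{equation}\label{zero}
\int\rho_0u_0=0.
\end{equation}

The first two theorems are statements about \emph{the local strong solution}.
Its existence is taken as standard in \cite{FLW}, with reference to
\cite{CHW,LSZ}, and we start from the same premise. Namely, if in addition
$\rho_0\in H^1\cap W^{1,q}$ with $2<q<\infty$, then for some $T>0$ there is a
unique solution of \eqref{NS}--\eqref{IC} such that
$\rho\in C([0,T];H^1\cap W^{1,q})$ and, for all $\tau\in(0,T)$,
\begin{equation}\label{class}
\begin{cases}
\rho(1+|x|^2)\in L^\infty(0,T;L^1),\qquad
\sqrt\rho\,u,\ \nabla u\in L^\infty(0,T;L^2),\\
\sqrt\rho\,u_t\in L^2(0,T;L^2)\cap L^\infty(\tau,T;L^2),\qquad
\nabla u_t\in L^2(\tau,T;L^2),\\
\nabla u,\ P\in L^2(0,T;H^1)\cap L^\infty(\tau,T;H^1)\cap L^2(\tau,T;W^{1,q}).
\end{cases}
\end{equation}

The first result describes the velocity at spatial infinity.

\begin{theorem}\label{T1}
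For each $\beta\in(0,1)$ there is $\varepsilon(\beta)>0$ with the following
property. If the local strong solution satisfies
$\|\mu(\rho)-1\|_\infty\le\varepsilon(\beta)$, then for almost every $t$:

1. There is a unique vector $u_\infty(t)$ with $u-u_\infty(t)\in L^{4/\beta}$,
and $u(x,t)\to u_\infty(t)$ as $|x|\to\infty$.

2. This vector is given by the absolutely convergent integral
\begin{equation}\label{uinf}
u_\infty(t)=\frac1m\int\nabla\Delta^{-1}\rho\cdot\nabla u .
\end{equation}

3. With constants depending only on $m$, $\bar\rho$ and $\beta$,
\begin{equation}\label{far}
|u_\infty|+\|u-u_\infty\|_{4/\beta}\le C\big\||x|^{\beta/2}\nabla u\big\|_2
\le C'\big(1+M(t)^{\beta/2}\big)\|\sqrt\rho\,\dot u\|_2 .
\end{equation}
\end{theorem}

The main result is global existence and decay for variable viscosity.

\begin{theorem}\label{T2}
Assume \eqref{data}, \eqref{zero} and $\rho_0\in H^1\cap W^{1,q}$. There is
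$\tilde\varepsilon>0$, depending on $\bar\rho$, $\mu$, $q$ and the data, such
that if $\|\mu(\rho_0)-1\|_\infty\le\tilde\varepsilon$, then the local strong
solution has a unique global extension, which lies in the above class for every
finite $T$. There are $C,\sigma>0$, with the same dependence, such that:

1. (Density.) For $t\ge0$ we have $0\le\rho\le\bar\rho$ and
$\|\rho(1+|x|^2)\|_1+\|\rho\|_{H^1\cap W^{1,q}}\le C$.

2. (Energy and derivatives.) For $t\ge1$,
\begin{equation}\label{dec1}
\|\sqrt\rho\,u\|_2+\|\nabla u\|_{H^1}+\|P\|_{H^1}\le Ce^{-\sigma t}.
\end{equation}

3. (Velocity.) For $t\ge1$ and $5\le p\le\infty$,
\begin{equation}\label{dec2}
|u_\infty|+\|u-u_\infty\|_p+\|u\|_\infty\le Ce^{-\sigma t}.
\end{equation}
\end{theorem}

For constant viscosity the density may be rough, for example a measurable patch.

\begin{theorem}\label{T3}
Let $\mu\equiv1$, and assume \eqref{data}, \eqref{zero} and $u_0\in L^2$. The
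unique global weak solution of \eqref{NS}--\eqref{IC} (see Section \ref{S5})
satisfies $0\le\rho\le\bar\rho$ and $\sup_{t\ge0}\|\rho(1+|x|^2)\|_1\le C$. It
satisfies \eqref{class} for all finite $T$ and $q>2$, the conclusions of
Theorem \ref{T1}, and \eqref{dec1}--\eqref{dec2}. Let $X_t$ be the flow of $u$
with $X_0=\mathrm{id}$. For every $\gamma\in(0,1)$ and $t\ge0$,
\[
\int_0^\infty\|u\|_\infty\,ds\le C,\qquad
\|\nabla X_t\|_{C^\gamma}\le C_\gamma,\qquad
C^{-1}|x-y|\le|X_t(x)-X_t(y)|\le C|x-y| .
\]
There is a measure preserving $C^{1,\gamma}$ diffeomorphism $X_\infty$ of $\R$
with $\|X_t-X_\infty\|_\infty\le Ce^{-\sigma t}$ for $t\ge1$. Here $C$ and
$\sigma$ depend only on $\bar\rho$ and the data.
\end{theorem}

\begin{remark}
As in \cite{FLW}, we do not reprove the local theory, nor the existence and
uniqueness of the solution in Theorem \ref{T3}. No result proved in \cite{FLW}
is used.
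\end{remark}

The argument differs from that of \cite{FLW} in three main respects.

\smallskip
{\it 1. One kernel identity replaces the Hardy space.}
The kernel $K(x)=x/(2\pi|x|^2)$ of $\nabla\Delta^{-1}$ equals $1/(2\pi\bar x)$
in complex notation. Hence
\begin{equation}\label{id}
|K(x-y)-K(x)|=\frac{|y|}{2\pi|x||x-y|}.
\end{equation}
Since $\rho\dot u$ has integral zero, \eqref{id} shows in a few lines that
$\rho\dot u=\dv F$ with $F\in L^2\cap L^2_\beta$. Theorem \ref{T1} then follows
from classical estimates, none of them at an endpoint.

\smallskip
{\it 2. Decay is obtained from the energy law alone.}
The dual of the bound on $F$ is a Poincar\'e inequality for $\rho\,dx$. It
implies that $\|\sqrt\rho\,u\|_2+cM^{1/4}$ is nonincreasing. So $M$ is bounded
and the energy decays exponentially. This step needs no estimate of $\dot u$,
and no preliminary decay at a slower rate.

\smallskip
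{\it 3. The higher order estimates are uniform from the start.}
The same Poincar\'e inequality applies to $\dot u$ with a constant independent
of time, so we never have to locate the mass in expanding balls. One
Gagliardo--Nirenberg inequality then gives the Lipschitz bound, for every $q>2$.

\smallskip
Several ingredients have antecedents. Subtracting $K(x)$ is the usual
normalization of the Cauchy transform \cite[Chapter V]{Ah}. Inequalities
between $L^p(\rho)$ and $D^1$ appear in \cite[Appendix B]{Li} and \cite{HSWZ}.
In recent work on compressible flows, Fan--Jiang--Li--L\"u
\cite[Lemma 3.3]{FJLL} use a Poincar\'e inequality for densities with a
logarithmic moment, and \cite{X} treats the Poisson equation with a mean-zero
source, and its far-field constant, through Minkowski's inequality. The
cancellation of momentum was used in \cite{SV,FLW}, and we deduce \eqref{uinf}
from it as in \cite{FLW}. Lemmas \ref{Lfirst} and \ref{Lsecond} are the
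estimates of Hoff \cite{Ho}, in the form developed in \cite{De,LSZ,HSWZ,FLW}.
We derive them along trajectories, so that the pressure is never
differentiated in time.

Section \ref{S2} contains three inequalities, and Section \ref{S3} proves
Theorem \ref{T1}. The time-dependent estimates are in Section \ref{S4}.
Theorems \ref{T2} and \ref{T3} are deduced in Section \ref{S5}.

\section{Analytic tools}\label{S2}

Besides the Sobolev, Gagliardo--Nirenberg and Hardy--Littlewood--Sobolev
inequalities, we use three classical facts. The Riesz transforms are bounded on
$L^p$ for $1<p<\infty$, and on $L^2_\beta$ for $0<\beta<1$ \cite{St}. For such
$\beta$ the Stein--Weiss inequality \cite{SW} gives
\begin{equation}\label{SW}
\big\||K|*|h|\big\|_{4/\beta}\le C\|h\|_{L^2_\beta}.
\end{equation}
Finally, every $w\in D^1$ is the a.e.\ limit of functions
$w_n\in C_0^\infty+\mathbb R$ with $\nabla w_n\to\nabla w$ in $L^2$.

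The following lemma is the basis of the paper.

\begin{lemma}\label{Lkey}
Let $\beta\ge0$, $\delta>0$ and $\beta+\delta<1$. If $f\in L^1$ and $\int f=0$,
then $F=K*f$ satisfies $\dv F=f$ and
\[
\int|x|^\beta|F|^2\le
C(\beta,\delta)\,\big\||x|^{\beta+\delta}f\big\|_1\,\|f\|_{2/(2-\delta)} .
\]
\end{lemma}

\begin{proof}
Put $r=2/(1+\delta)$, so that $r<2<(2-\beta)r$. By \eqref{id}, the function
$x\mapsto|x|^\beta|K(x-y)-K(x)|$ belongs to $L^r$. By rotation and scaling its
norm is $C|y|^{\beta+\delta}$. Since $F(x)=\int(K(x-y)-K(x))f(y)\,dy$,
Minkowski's inequality gives
\[
\big\||x|^\beta F\big\|_r\le C\big\||x|^{\beta+\delta}f\big\|_1 .
\]
The Hardy--Littlewood--Sobolev inequality gives
$\|F\|_{r'}\le C\|f\|_{2/(2-\delta)}$. Now apply H\"older's inequality.
\end{proof}

Its dual form is a Poincar\'e inequality.

\begin{lemma}\label{LP}
Let $0\le\rho\le\bar\rho$, $0<m=\int\rho<\infty$ and $M=\int\rho|x|^2<\infty$.
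Write $\langle w\rangle=m^{-1}\int\rho w$. For $2\le p<\infty$, every
$w\in D^1$ belongs to $L^p(\rho)$, and
\begin{equation}\label{P}
\|w-\langle w\rangle\|_{L^p(\rho)}\le C(m,\bar\rho,p)\,M^{1/(4p)}\|\nabla w\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
By approximation we may take $w\in C_0^\infty$. Let $\|h\|_{L^{p'}(\rho)}=1$
and $f=\rho(h-\langle h\rangle)$. We use Lemma \ref{Lkey} with $\beta=0$ and
$\delta=1/p$. Since $2/(2-\delta)\le p'$, H\"older's inequality gives
\[
\|f\|_{2/(2-\delta)}\le C,\qquad
\big\||x|^{1/p}f\big\|_1\le2\Big(\int\rho|x|\Big)^{1/p}\le CM^{1/(2p)} .
\]
Therefore $\int\rho h(w-\langle w\rangle)=\int fw=-\int F\cdot\nabla w
\le CM^{1/(4p)}\|\nabla w\|_2$.
\end{proof}

If $\varrho$ is a second density of this kind, such as the indicator of a ball,
then \eqref{P} for $\rho+\varrho$ implies
\begin{equation}\label{P2}
\|w\|_{L^p(\varrho)}\le C\big(\|\sqrt\rho\,w\|_2+\|\nabla w\|_2\big).
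\end{equation}
Here $C$ depends only on $p$, the two masses, and upper bounds for the
densities and their moments.

For the pressure we need Wente's inequality \cite{We}. We include a Fourier
proof, in the spirit of Tartar \cite{Ta}, to show that no Hardy space is
involved.

\begin{lemma}\label{LW}
If $\phi\in H^1$ and $\nabla u\in L^2\cap L^4$, then
$|\int\phi\det\nabla u|\le C\|\nabla\phi\|_2\|\nabla u\|_2^2$.
\end{lemma}

\begin{proof}
Approximating first $\phi$ and then $u$, we may take both in $C_0^\infty$. Put
$a=|\xi||\hat u|$ and $b=|\xi||\hat\phi|$. By Plancherel's theorem, symmetry,
and the bound $|\xi\times\eta|\le|\xi||\xi+\eta|$, the integral is at most
\[
C\iint|\xi\times\eta|\,|\hat\phi(\xi+\eta)||\hat u(\xi)||\hat u(\eta)|
\,d\xi\,d\eta
\le C\iint_{|\xi|\le|\eta|}a(\xi)b(\xi+\eta)\cdot\frac{a(\eta)}{|\eta|}
\,d\xi\,d\eta .
\]
On this region the two factors have $L^2$ norms at most $\|a\|_2\|b\|_2$ and
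$\sqrt\pi\|a\|_2$.
\end{proof}

\section{Newtonian potentials and whole-space velocity control}\label{S3}

In this section we only assume that the solution satisfies
\begin{equation}\label{R1}
\begin{gathered}
0\le\rho\le\bar\rho,\qquad \rho\in C([0,T];L^1_{\rm loc}),\qquad
\rho(1+|x|^2)\in L^\infty(0,T;L^1),\\
\sqrt\rho\,u,\ \nabla u\in L^\infty(0,T;L^2),\qquad
Z:=\|\sqrt\rho\,\dot u\|_2\in L^2(0,T).
\end{gathered}
\end{equation}
The local strong solution does, by \eqref{P2} and
$\|\sqrt\rho\,u\cdot\nabla u\|_2\le C\|u\|_{L^4(\rho)}\|\nabla u\|_4$. Testing
the continuity equation with cutoffs of $1$ and of $|x|^2$, we find
\begin{equation}\label{mass}
\int\rho=m,\qquad M'=2\int\rho u\cdot x .
\end{equation}

\subsection{Estimates for the Stokes system}

Write $\mu$ for $\mu(\rho)$. At almost every time $Z$ is finite and
\begin{equation}\label{Stokes}
\rho\dot u=\dv S,\qquad S=2\mu Du-PI .
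\end{equation}
We fix such a time and set
\[
\epsilon=\|\mu-1\|_\infty,\qquad g=2(\mu-1)Du,\qquad F_{ij}=K_j*(\rho\dot u^i).
\]
With $\mathbb P$ the Leray projector, let
$\T=(\T_1,\T_2)=(\nabla\Delta^{-1}\mathbb P\dv,\,-\Delta^{-1}\dv\dv)$. The
entries of $\T$ are polynomials in the Riesz transforms.

\begin{lemma}\label{LS}
We have $\int\rho\dot u=0$ and, once the additive constant in $P$ is fixed,
\begin{equation}\label{rep}
(\nabla u,P)=\T(F-g).
\end{equation}
For $0<\beta<1$, with constants depending only on $m$, $\bar\rho$ and $\beta$,
\begin{equation}\label{F}
\|\nabla F\|_2\le CZ,\qquad \|F\|_2\le CM^{1/8}Z,\qquad
\|F\|_{L^2_\beta}\le C(1+M^{\beta/2})Z .
\end{equation}
Let $\Y$ be $L^2_\beta$ or $L^p$ with $2\le p<\infty$. If $\epsilon$ is below a
threshold depending only on $\Y$, then
\begin{equation}\label{SY}
\|\nabla u\|_\Y+\|P\|_\Y\le C\|F\|_\Y .
\end{equation}
\end{lemma}

\begin{proof}
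Let $f=\rho\dot u$. H\"older's inequality gives $\|f\|_1+\|f\|_2\le CZ$ and
$\||x|^\alpha f\|_1\le CM^{\alpha/2}Z$ for $0\le\alpha\le1$. Taking the curl of
\eqref{Stokes} shows that $|\xi|^{-2}\,\xi\times\hat f(\xi)\in L^2$. But
$\hat f$ is continuous, and $|\xi|^{-1}$ is not square integrable on any sector
at the origin. Hence $\hat f(0)=0$.

The first bound in \eqref{F} is Plancherel's theorem. The second is Lemma
\ref{Lkey} with exponents $(0,\frac12)$. For the third take
$\delta=\beta(1-\beta)$, so that $\beta+\delta<\min\{1,2\beta\}$. Lemma
\ref{Lkey} then gives $\|F\|_{L^2_\beta}\le CM^{(\beta+\delta)/4}Z$.

Equation \eqref{Stokes} now reads $\Delta u-\nabla P=\dv(F-g)$ with
$\nabla u,F,g\in L^2$, and this is \eqref{rep}. For small $\epsilon$ the map
$A\mapsto\T_1(F-(\mu-1)(A+A^T))$ is a contraction on both $L^2$ and
$L^2\cap\Y$. Its fixed point $\nabla u$ therefore lies in $\Y$. Taking norms in
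\eqref{rep} and absorbing $\|g\|_\Y\le2\epsilon\|\nabla u\|_\Y$ gives
\eqref{SY}.
\end{proof}

Since $S\in L^2$ and $\int\rho\dot u=0$, approximation and \eqref{P} extend
\eqref{Stokes} to
\begin{equation}\label{weak}
\int\rho\dot u\cdot w=-\int S:\nabla w\qquad\text{for all }w\in D^1 .
\end{equation}

\subsection{Momentum and the far-field velocity}

Test $(\rho u)_t+\dv(\rho u\otimes u)=\rho\dot u$ with a cutoff $\varphi(x/R)$.
The flux term is $O(1/R)$ and $\int\rho\dot u=0$. Thus \eqref{zero} propagates:
\begin{equation}\label{mom}
\int\rho u=0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
Choose $\varepsilon(\beta)$ so that \eqref{SY} holds in $L^2$, $L^4$ and
$L^2_\beta$. The second inequality in \eqref{far} follows from \eqref{F}.

Let $v=\sum_jK_j*\partial_ju$. By \eqref{SW},
$\|v\|_{4/\beta}\le C\|\nabla u\|_{L^2_\beta}$. On test fields,
$h\mapsto\nabla\sum_jK_j*h_j$ is the $L^2$ projection onto gradients. By
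\eqref{SW} and density the same is true on $L^2\cap L^2_\beta$. Hence
$\nabla v=\nabla u$, and $u_\infty=u-v$ is constant in $x$. It is unique because
$L^{4/\beta}$ contains no nonzero constant. Morrey's inequality gives
\[
|v(x)|\le C\big(\|v\|_{L^{4/\beta}(B_1(x))}+\|\nabla u\|_{L^4(B_1(x))}\big),
\]
so $v$ is bounded and tends to zero at infinity.

Finally, \eqref{SW} shows that
\[
\iint\rho(x)|K(x-y)||\nabla u(y)|\,dy\,dx
\le C\|\rho\|_{4/(4-\beta)}\|\nabla u\|_{L^2_\beta}.
\]
Since $K$ is odd, \eqref{mom} and Fubini's theorem give
$mu_\infty=-\int\rho v=\int(K*\rho)\cdot\nabla u$. This proves \eqref{uinf},
its absolute convergence, and the bound on $|u_\infty|$.
\end{proof}

For $\beta=4/5$ the proof gives
\begin{equation}\label{sup}
|u_\infty|+\|u-u_\infty\|_{L^5\cap L^\infty}
+\|(\nabla u,P)\|_{L^2\cap L^4}\le CZ,
\end{equation}
where $C$ depends only on $m$, $\bar\rho$ and an upper bound for $M$.

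\section{A priori estimates and exponential decay}\label{S4}

We now consider a solution satisfying \eqref{R1} and, for all $\tau\in(0,T)$,
\begin{equation}\label{R2}
\nabla u\in L^1(\tau,T;L^\infty),\qquad \nabla\dot u\in L^2(\tau,T;L^2).
\end{equation}
Fix $s\in(0,T)$. By the first condition, $u$ has a measure preserving
bi-Lipschitz flow $X(t)$, $0<t\le T$, with $X(s)=\mathrm{id}$. The functions
$\rho\circ X$ and $\mu\circ X$ do not depend on time. Since $\rho(t)\to\rho_0$
in $L^1$ as $t\to0$, it follows that $\epsilon=\|\mu(\rho_0)-1\|_\infty$ at all
times.

We assume $\epsilon\le\varepsilon_q$, where
$\varepsilon_q\le\min\{\frac12,\varepsilon(\frac45)\}$ is a small number
depending only on $q$. The local strong solution then satisfies the second
condition in \eqref{R2} as well, by \eqref{class}, \eqref{sup} and
\begin{equation}\label{comm}
\nabla\dot u=\nabla u_t+u\cdot\nabla\nabla u+(\nabla u)^2 .
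\end{equation}

Put $A=\nabla u\circ X$ and $W=\nabla\dot u\circ X$. As $A$ is a trace-free
$2\times2$ matrix, \eqref{comm} gives
\begin{equation}\label{alg}
A_t=W-A^2,\qquad A^2=-(\det A)I,\qquad \tr W=\tr A^2=-2\det A .
\end{equation}
We estimate $Z$ together with
\[
E=\int\rho|u|^2,\qquad G=\int\mu|Du|^2,\qquad\text{where}\quad
\tfrac14\|\nabla u\|_2^2\le G\le\|\nabla u\|_2^2 .
\]
Unless stated otherwise, constants depend only on $m$, $\bar\rho$, $M(0)$,
$E(0)$ and $\|\nabla u_0\|_2$, and in Section \ref{S42} also on $q$. They do not
depend on $T$.

\subsection{Lower order estimates}

Our identities hold for $t>0$, so we first connect them with the data.

\begin{lemma}\label{L0}
As $t\to0$ we have $\|\sqrt\rho\,(u-u_0)\|_2\to0$, $E(t)\to E(0)$ and
$\liminf G(t)\le G(0)$.
\end{lemma}

\begin{proof}
In this proof constants may depend on the solution. By \eqref{P2},
$w=u(t)-u_0$ is bounded in $H^1_{\rm loc}$ and in $L^4(\rho(t))$. By \eqref{IC},
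$\rho w\rightharpoonup0$ in $L^2$. Rellich's theorem gives
$\int_{B_R}\rho|w|^2\to0$, while the integral over $|x|>R$ is at most
$CM^{1/2}/R$. This proves the first claim. The second follows because
$\int\rho|u_0|^2\to E(0)$, by the same tail bound.

Next, $\dot w=\dot u-u\cdot\nabla u_0$, so $\|\sqrt\rho\,\dot w\|_2\le CZ$ by
\eqref{sup}. Integration along the flow gives
$\|\sqrt\rho\,w\|_2\le C\sqrt t$. By convexity and \eqref{weak},
\[
G(t)-\int\mu|Du_0|^2\le2\int\mu Du:Dw=-\int\rho\dot u\cdot w\le C\sqrt t\,Z(t).
\]
The right side has lower limit zero because $Z\in L^2(0,T)$, and
$\int\mu|Du_0|^2\to G(0)$.
\end{proof}

The exponential decay comes from the next lemma.

\begin{lemma}\label{Lenergy}
There are $\lambda,C>0$ such that
\[
M(t)\le C,\qquad E(t)\le E(0)e^{-2\lambda t},\qquad
\int_0^Te^{\lambda t}G\,dt\le C .
\]
\end{lemma}

\begin{proof}
Taking $w=u$ in \eqref{weak} gives $E'=-4G$. By \eqref{mom} and \eqref{P} we
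have $E\le CM^{1/4}G$. Together with \eqref{mass}, this yields
\[
E'\le-cM^{-1/4}E,\qquad M'\le2M^{1/2}E^{1/2},
\]
with $c=c(m,\bar\rho)>0$. Consequently
\[
\frac{d}{dt}\big(E^{1/2}+cM^{1/4}\big)
\le-\frac c2M^{-1/4}E^{1/2}+\frac c2M^{-1/4}E^{1/2}=0 .
\]
So $M\le C$, and then $E'\le-2\lambda E$ for some $\lambda>0$. Finally,
$4\int_0^Te^{\lambda t}G\,dt\le E(0)+\lambda\int_0^Te^{\lambda t}E\,dt\le2E(0)$.
\end{proof}

From now on, \eqref{P}, \eqref{F} and \eqref{sup} hold with constants
independent of time.

\begin{lemma}\label{Lfirst}
The quantity $J=\int P\dv\dot u$ satisfies
\begin{equation}\label{first}
G'+Z^2=J,\qquad |J|\le CZG .
\end{equation}
Consequently $\sup_{[0,T]}e^{\lambda t}G+\int_0^Te^{\lambda t}Z^2\,dt\le C$.
\end{lemma}

\begin{proof}
By \eqref{rep}, $\|\T_1F\|_2\le C\|\nabla u\|_2$ and, after absorbing $g$,
$\|\nabla u\|_4\le C\|\T_1F\|_4$. Since $\|\nabla\T F\|_2\le CZ$, the
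Gagliardo--Nirenberg inequality gives $\|\nabla u\|_4^2\le CZ\|\nabla u\|_2$.
In particular $A_t\in L^2(\tau,T;L^2)$.

The matrix $A^2$ is a multiple of the identity and $Du$ is trace-free. So
\eqref{alg} gives $G'=2\int\mu Du:\nabla\dot u$, and \eqref{weak} with
$w=\dot u$ becomes $G'+Z^2=J$. Next,
$J=-2\int(\T_2F-\T_2g)\det\nabla u$. Lemma \ref{LW} therefore gives
\[
|J|\le C\|\nabla\T_2F\|_2\|\nabla u\|_2^2+C\|g\|_2\|\nabla u\|_4^2\le CZG .
\]
Thus $G'+\frac12Z^2\le CG^2$. Multiply by $e^{\lambda t}$ and apply Gronwall's
inequality, using Lemmas \ref{L0} and \ref{Lenergy}.
\end{proof}

\begin{lemma}\label{Lsecond}
There is a function $H$, locally absolutely continuous on $(0,T]$, such that
\begin{equation}\label{second}
\tfrac12Z^2\le H\le CZ^2,\qquad H'+\tfrac12\|\nabla\dot u\|_2^2\le CZ^2H
\end{equation}
almost everywhere. Consequently, with $\omega(t)=e^{\lambda t}-1$,
\begin{equation}\label{Zdec}
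\operatorname*{ess\,sup}_{(0,T)}\,\omega Z^2
+\int_0^T\omega\|\nabla\dot u\|_2^2\,dt\le C .
\end{equation}
\end{lemma}

\begin{proof}
Set
\[
a=\dot u\circ X,\quad \Pi=P\circ X,\quad B=(\nabla X)^{-T},\quad
V=(\mu\circ X)(A+A^T)B,\quad d=\tr A^2 .
\]
For any matrix $Q$ we have $QB:\nabla a=Q:W$. In particular $B:\nabla a=d$, and
$J=\int\Pi d$. In these variables \eqref{weak} reads
\[
\int\rho(s)\,a\cdot\phi=\int(\Pi B-V):\nabla\phi\qquad(\phi\in D^1).
\]
Let a superscript $+$ denote evaluation at $t+h$, and let $\delta f=f^+-f$.
Subtract the identities at times $t+h$ and $t$, with $\phi=a^++a$. Using
$B^+:\nabla a=d+\delta B:\nabla a$ and
$B:\nabla a^+=d^+-\delta B:\nabla a^+$, we obtain
\begin{equation}\label{diff}
\delta(Z^2-2J)=\int\Big(-\delta V:\nabla(a^++a)-(\Pi^++\Pi)\,\delta d
+\delta B:(\Pi^+\nabla a+\Pi\nabla a^+)\Big).
\end{equation}
Since $(\nabla X)_t=A\nabla X$ and $\tr A^3=0$, \eqref{alg} gives
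\[
B_t=-A^TB,\qquad d_t=2\tr(AW),\qquad
V_t=(\mu\circ X)\big(W+W^T+O(|A|^2)\big)B .
\]
Also $Z^2=J-G'\le C(Z+\|\nabla\dot u\|_2)$, so $Z\in L^4(\tau,T)$. By
\eqref{sup}, on $\R\times(\tau,T)$ we therefore have $\Pi,B_t\in L^4$,
$\nabla a,V_t\in L^2$ and $d_t\in L^{4/3}$. We may thus divide \eqref{diff} by
$h$ and let $h\to0$ in $L^1_{\rm loc}(dt)$. The result is
\begin{align*}
(Z^2-2J)'&=2\int\big(-V_t:\nabla a-\Pi d_t+\Pi B_t:\nabla a\big)\\
&\le-4\int\mu|D\dot u|^2+C\int(|\nabla u|+|P|)|\nabla u||\nabla\dot u|
\le-\tfrac12\|\nabla\dot u\|_2^2+CZ^4 .
\end{align*}
The last step uses \eqref{sup}, $\mu\ge\frac12$ and
$2\|D\dot u\|_2^2\ge\|\nabla\dot u\|_2^2$.

Since $G$ is bounded, \eqref{first} gives $2|J|\le\frac12Z^2+C_*G$. Moreover
$G\le CZ^2$ by \eqref{sup}, so $G'\le CG^2\le CZ^4$. Hence $H=Z^2-2J+C_*G$
satisfies \eqref{second}. It follows that
\[
(\omega H)'+\tfrac12\omega\|\nabla\dot u\|_2^2
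\le Ce^{\lambda t}Z^2+CZ^2\,\omega H .
\]
As $H\in L^1(0,T)$, we have $\liminf_{t\to0}\omega H=0$. Gronwall's inequality
and Lemma \ref{Lfirst} give \eqref{Zdec}.
\end{proof}

\subsection{Higher order estimates}\label{S42}

Here we assume either that the solution is a strong solution as in
\eqref{class}, or that $\mu\equiv1$. In the first case the norms that we absorb
are finite by \eqref{class}. In the second case $g=0$ and there is nothing to
absorb. Put
\[
\kappa=\|\nabla\mu(\rho)\|_q,\qquad N=\|F\|_{W^{1,q}},\qquad
L=\|\nabla u\|_\infty .
\]

\begin{lemma}\label{Llip}
We have $N\le C\|\nabla\dot u\|_2$ and $\int_0^TN\,dt\le C$. If
\begin{equation}\label{small}
\epsilon^{q-2}\kappa^2\le1\quad\text{on }[0,T],
\end{equation}
then $L\le CN$, and so $\int_0^TL\,dt\le\Lambda$ for a constant $\Lambda$
independent of $\kappa$ and $T$. Condition \eqref{small} holds, and
$\kappa\le e^\Lambda\kappa(0)$, whenever
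\begin{equation}\label{small0}
\epsilon^{q-2}\big(e^\Lambda\kappa(0)\big)^2<1 .
\end{equation}
\end{lemma}

\begin{proof}
Since $\int\rho\dot u=0$, inequality \eqref{P} bounds both $Z$ and
$\|\dot u\|_{L^{2q}(\rho)}$ by $C\|\nabla\dot u\|_2$. With $\theta=1/(q-1)$,
\eqref{F} and interpolation give
\[
N\le C\big(Z+\|\rho\dot u\|_q\big)\le CZ^\theta\|\nabla\dot u\|_2^{1-\theta}
\le C\|\nabla\dot u\|_2 .
\]
By H\"older's inequality and Lemmas \ref{Lfirst} and \ref{Lsecond},
\[
\int_0^TN\,dt\le C\Big(\int_0^TZ^2dt\Big)^{\frac\theta2}
\Big(\int_0^T\omega\|\nabla\dot u\|_2^2\,dt\Big)^{\frac{1-\theta}2}
\Big(\int_0^\infty\omega^{\theta-1}dt\Big)^{\frac12}\le C .
\]

By \eqref{SY}, $\|g\|_q\le C\epsilon N$. Differentiating \eqref{rep} gives
$\|\nabla^2u\|_q\le C(N+\|\nabla g\|_q)$, while
$\|\nabla g\|_q\le C(\kappa L+\epsilon\|\nabla^2u\|_q)$. For small
$\varepsilon_q$ it follows that
\begin{equation}\label{dg}
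\|\nabla g\|_q\le C(\kappa L+N).
\end{equation}
Apply the inequality $\|h\|_\infty\le C\|h\|_q^{1-2/q}\|\nabla h\|_q^{2/q}$ to
$h=\T_1g$. Under \eqref{small} we get
\[
L\le CN+C(\epsilon N)^{1-2/q}(\kappa L+N)^{2/q}\le CN+CN^{1-2/q}L^{2/q},
\]
and hence $L\le CN$.

Since $\mu(\rho)$ is transported by the flow,
$\kappa(t)\le\kappa(0)\exp\int_0^tL$. Thus $\kappa\le e^\Lambda\kappa(0)$ for as
long as \eqref{small} holds. As $\kappa$ is continuous, \eqref{small0} prevents
$\epsilon^{q-2}\kappa^2$ from reaching $1$.
\end{proof}

\begin{lemma}\label{Lreg}
Under \eqref{small}, with constants depending also on $\sup\kappa$,
\begin{gather*}
\|\nabla u\|_{H^1}+\|P\|_{H^1}+\|\sqrt\rho\,u_t\|_2\le CZ,\\
\|\nabla u\|_{W^{1,q}}+\|P\|_{W^{1,q}}\le CN,\qquad
\|\nabla u_t\|_2\le\|\nabla\dot u\|_2+CZ^2 .
\end{gather*}
\end{lemma}

\begin{proof}
The $W^{1,q}$ bound follows from \eqref{rep}, \eqref{dg} and $L\le CN$. Next,
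\[
\|\nabla^2u\|_2+\|\nabla P\|_2\le C(Z+\|\nabla g\|_2)
\le CZ+C\kappa\|\nabla u\|_2^{1-2/q}\|\nabla^2u\|_2^{2/q}
+C\epsilon\|\nabla^2u\|_2 .
\]
Young's inequality and \eqref{sup} give the $H^1$ bound. The bounds on $u_t$
follow from $u_t=\dot u-u\cdot\nabla u$, \eqref{comm} and $\|u\|_\infty\le CZ$.
\end{proof}

\section{Proof of the main theorems}\label{S5}

\begin{proof}[Proof of Theorem \ref{T2}]
We take
\[
\tilde\varepsilon=\min\Big\{\varepsilon_q,\
\big(1+e^\Lambda\|\nabla\mu(\rho_0)\|_q\big)^{-2/(q-2)}\Big\}.
\]
Then \eqref{small0} holds, and Section \ref{S4} applies up to the maximal
existence time $T^*$.

\smallskip
{\it Step 1: uniform bounds.}
The density is transported and $\int_0^{T^*}L\,dt\le\Lambda$. Hence
$\|\rho\|_{H^1\cap W^{1,q}}\le e^\Lambda\|\rho_0\|_{H^1\cap W^{1,q}}$. With
Lemma \ref{Lenergy}, this proves assertion 1. By \eqref{Zdec},
$Z\le Ce^{-\lambda t/2}$ for a.e.\ $t\ge1$. Lemmas \ref{Lenergy} and \ref{Lreg}
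and \eqref{sup} now give \eqref{dec1}--\eqref{dec2} with $\sigma=\lambda/2$. As
$u$ is continuous in $H^1_{\rm loc}$ for $t>0$, the bounds extend to the
exceptional times, at which we define $\sqrt\rho\,\dot u$ and $P$ by weak
limits.

\smallskip
{\it Step 2: continuation.}
Suppose that $T^*<\infty$. By Lemmas \ref{Lsecond}--\ref{Lreg}, \eqref{class}
holds with $T=T^*$, and $u\in L^1(0,T^*;C^{1,1-2/q})$. So, as $t\uparrow T^*$,
the velocity converges locally uniformly, its gradient converges in $L^2$, and
the flow converges in $C^1$. In particular $\rho$ converges in
$H^1\cap W^{1,q}$. The limits satisfy \eqref{data} and \eqref{zero}, so the
local theory restarts the solution on some interval $[T^*,T_1]$. By
\eqref{small0} we can choose $T_1$ so that \eqref{small} holds there. Section
\ref{S4} then applies on both sides of $T^*$.

It remains to check that the joined solution satisfies \eqref{class} across
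$T^*$. By \eqref{second} and Lemma \ref{Lreg}, it suffices to show that
$\liminf_{t\downarrow T^*}H(t)<\infty$.

Let $T^*/2<s<T^*<t\le T_1$, where \eqref{weak} holds at time $s$ and
$Z(s)\le C$. Let $X$ be the flow with $X(s)=\mathrm{id}$, and put $U=u\circ X$,
so that $\nabla U=A\nabla X$. By Lemma \ref{L0}, $U$ is continuous at $T^*$ in
$L^2(\rho(s))$, and $G$ has no upward jump there. Convexity, $\tr A=0$ and
\eqref{weak} give
\begin{align*}
G(s)-G(t)&\le\int S(s):\big(A(s)-A(t)\big)\\
&=\int(\rho\dot u)(s)\cdot\big(U(t)-U(s)\big)
+\int S(s):A(t)\big(\nabla X(t)-I\big).
\end{align*}
Here $Z(s)$, $\|S(s)\|_4$ and $\|A(t)\|_2$ are bounded. Both
$\|U(t)-U(s)\|_{L^2(\rho(s))}$ and $\|\nabla X(t)-I\|_4$ are at most
$C\int_s^tZ$. Integrating \eqref{first}, we conclude that
$\int_s^tZ^2\le C\int_s^tZ$, and therefore $\int_s^tZ^2\le C(t-s)$. Letting
$s\uparrow T^*$ gives the required lower limit.

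This contradicts maximality, so $T^*=\infty$. Uniqueness follows from local
uniqueness, applied at the supremum of the times up to which two solutions
agree.
\end{proof}

For $\mu\equiv1$ we quote the following well-posedness results.

\begin{itemize}
\item \emph{Existence} \cite[Theorem 1.1 and Lemma 2.3]{HSWZ}. Let
$0\le\rho_0\le\bar\rho$, $\rho_0\not\equiv0$, $\rho_0(1+|x|^2)\in L^1$, and let
$u_0\in H^1$ be solenoidal. Then there is a global solution that obeys the
energy inequality and satisfies, for all finite $T$, \eqref{R1},
$\nabla u\in L^1(0,T;L^\infty)$ and $\sqrt t\,\nabla\dot u\in L^2(0,T;L^2)$.

\item \emph{Uniqueness} \cite[Theorem 1.1]{GGL}. For these data and
$0<\gamma<\alpha<1$, only one solution obeys the energy inequality,
$0\le\rho\le\bar\rho$, $\nabla u\in L^1(0,T;C^\gamma)$ and
\[
t^{\frac{1-\alpha}2}\nabla u,\ t^{\frac{2-\alpha}2}\sqrt\rho\,\dot u
\in L^\infty(0,T;L^2),\qquad
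t^{\frac{1-\alpha}2}\sqrt\rho\,\dot u,\ t^{\frac{2-\alpha}2}\nabla\dot u
\in L^2(0,T;L^2).
\]
If $\rho_0$ has compact support, the solution is also unique among the weak
solutions of Lions \cite[Theorem 1.3]{HSWZ}.
\end{itemize}

By Section \ref{S4}, this uniqueness class contains every weak solution with
the regularity stated in Theorem \ref{T3}.

\begin{proof}[Proof of Theorem \ref{T3}]
The solution satisfies \eqref{R1} and \eqref{R2}, and $\epsilon=\kappa=0$. Thus
Sections \ref{S3} and \ref{S4} apply for every $T$ and every $q>2$. They give
the conclusions of Theorem \ref{T1}, the moment bound and \eqref{class}. The
estimates \eqref{dec1}--\eqref{dec2} follow as in Step 1 above.

Take $q=2/(1-\gamma)$. By \eqref{sup}, Morrey's inequality and Lemmas
\ref{Lfirst}, \ref{Llip} and \ref{Lreg},
\[
\int_0^\infty\big(\|u\|_\infty+\|\nabla u\|_{C^\gamma}\big)\,dt
\le C\int_0^\infty(Z+N)\,dt\le C_\gamma .
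\]
Gronwall's inequality shows that the maps $X_t$ are uniformly bi-Lipschitz. The
equation $\partial_t\nabla X_t=(\nabla u\circ X_t)\nabla X_t$ then gives
\[
\|\partial_t\nabla X_t\|_{C^\gamma}
\le C\|\nabla u\|_{C^\gamma}\|\nabla X_t\|_{C^\gamma}.
\]
So $\nabla X_t$ is bounded in $C^\gamma$ and converges there as $t\to\infty$. By
\eqref{dec2}, $X_t$ converges uniformly to a map $X_\infty$, and
\[
\|X_t-X_\infty\|_\infty\le\int_t^\infty\|u\|_\infty\,ds\le Ce^{-\sigma t}
\qquad(t\ge1).
\]
The limit is bi-Lipschitz and of class $C^{1,\gamma}$, with Jacobian $1$. Its
image is open and closed, so it is a measure preserving diffeomorphism of $\R$.
\end{proof}

\end{document}
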